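\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\title{Uniform Interpolation in Extensions of G\"{o}del-L\"{o}b Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\GL}{\mathsf{GL}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}

\begin{document}
\maketitle

\begin{abstract}
We prove that a normal extension of provability logic $\GL$ has uniform interpolation if and only if it is finitely axiomatizable and has Craig interpolation. The same holds for the Lyndon versions of these properties. Every such logic has the finite model property, is decidable, and is axiomatized by one formula in two variables. As an application, we obtain an effective list of all varieties of Magari algebras that have a model completion.
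\end{abstract}

\section{Introduction}

The provability logic $\GL$ has all the usual interpolation properties. Craig interpolation was proved by C.~Smory\'{n}ski \cite{Smo78} and G.~Boolos \cite{Boo79}, and uniform interpolation by V.~Shavrukov \cite{Shav93} (see also \cite{Vis96}). D.~Shamkanov proved Lyndon interpolation, first semantically \cite{Sha11} and then by means of circular proofs \cite{Sha14}, and T.~Kurahashi \cite{Kur20} proved uniform Lyndon interpolation. Circular proofs have since given similar theorems for other provability logics, one logic at a time \cite{SieStu26a, SieStu26b}. In this paper we consider all normal extensions of $\GL$ at once and determine which of them have uniform interpolation.

For superintuitionistic logics, the corresponding question is settled. Exactly eight of them have Craig interpolation \cite{Mak77}, and all eight have uniform interpolation \cite{Pit92, GhiZaw97}. In modal logic, the two properties differ already for $\mathsf{S4}$ \cite{GhiZaw95}. Above $\GL$, even Craig interpolation behaves badly. L.~Maksimova found a continuum of extensions with this property \cite{Mak89}, and one that lacks the finite model property \cite{Mak88}. A.~Chagrov showed that the property is undecidable for finitely axiomatized extensions \cite{Cha90}.

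Our main result is that \textit{a normal extension of $\GL$ has uniform interpolation if and only if it is finitely axiomatizable and has Craig interpolation}. Likewise, uniform Lyndon interpolation amounts to finite axiomatizability together with Lyndon interpolation. Thus only countably many logics from Maksimova's continuum have uniform interpolation. We also prove that every finitely axiomatizable extension with Craig interpolation has the finite model property and is decidable, and that its Craig interpolants can be read off circular proofs in $\GL$ itself. Finally, all these logics can be listed by an algorithm. In algebraic terms, this classifies the varieties of Magari algebras with a model completion, as S.~Ghilardi and M.~Zawadowski did for varieties of Heyting algebras \cite{GhiZaw97, GhiZaw02}.

The closest earlier result is Maksimova's theorem that there is a greatest logic among the extensions of $\GL$ of infinite depth with interpolation (see \cite{Mak88, GabMak05}). Lemmas \ref{trees} and \ref{flat} below are a form of that theorem. We include a short proof, since it rests on the same gluing argument as our own results.

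After the preliminaries, we show that a logic with interpolation can be axiomatized by formulas whose variables range only over points of bounded depth. Then we prove the main result. The last section contains the algorithm.

\section{Preliminaries}

\textit{Formulas}, denoted by $A$, $B$, $C$, are built from variables and $\bot$ by Boolean connectives and $\Box$. We put $\Diamond A := \neg\Box\neg A$ and $\boxdot A := A \wedge \Box A$. The logic $\GL$ is the least normal modal logic containing $\Box(\Box p \rightarrow p) \rightarrow \Box p$. It is decidable and complete for finite transitive irreflexive trees. For this and other standard facts, see \cite{ChaZak97}.

By a \textit{logic} we mean a normal extension of $\GL$. The least logic containing $A$ is denoted by $\GL \oplus A$, and logics of this form are \textit{finitely axiomatizable}. A logic has \textit{infinite depth} if it proves none of the formulas $\Box^n \bot$.

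Let $w(A)$ be the set of literals in the negation normal form of $A$. A logic $L$ has \textit{Lyndon interpolation} if, whenever $L \vdash A \rightarrow B$, there is $C$ with $w(C) \subseteq w(A) \cap w(B)$, $L \vdash A \rightarrow C$ and $L \vdash C \rightarrow B$. It has \textit{uniform Lyndon interpolation} if, for every $A$ and every set of literals $\Lambda$, there is $C$ such that
\begin{itemize}
\item[(a)] $w(C) \subseteq w(A) \cap \Lambda$ and $L \vdash A \rightarrow C$;
\item[(b)] $L \vdash C \rightarrow B$ whenever $L \vdash A \rightarrow B$ and $w(A) \cap w(B) \subseteq \Lambda$.
\end{itemize}
We call $C$ a \textit{uniform interpolant of $A$ with respect to $\Lambda$}. \textit{Craig interpolation} and \textit{uniform interpolation} are defined in the same way, with variables in place of literals. Each uniform property implies the corresponding ordinary one.

\begin{prop}[\cite{Shav93, Vis96, Kur20}] \label{GL}
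The logic $\GL$ has uniform interpolation, with computable interpolants, and uniform Lyndon interpolation.
\end{prop}

A \textit{Magari algebra} is a modal algebra validating $\GL$. Let $\V_L$ be the variety of Magari algebras validating $L$. A set of equations $\{C_i = 1\}$ entails $B = 1$ in $\V_L$ if and only if $L \vdash \boxdot C \rightarrow B$ for some finite conjunction $C$ of the $C_i$.

An \textit{amalgam} of two extensions $\fB$, $\fC$ of an algebra $\fA$ is an algebra $\fD$ with embeddings of $\fB$ and $\fC$ that agree on $\fA$. A class has the \textit{amalgamation property} if it contains an amalgam whenever it contains $\fA$, $\fB$ and $\fC$. A logic $L$ is \textit{coherent} (cf.\ \cite{KowMet19}) if for every $A(\vec p, \vec q\,)$ there is $C(\vec q\,)$ such that, for all $B(\vec q\,)$,
\[ L \vdash \boxdot A \rightarrow B \quad \Longleftrightarrow \quad L \vdash \boxdot C \rightarrow B . \]
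A \textit{model completion} of $\V_L$ is a first-order theory with quantifier elimination whose universal consequences axiomatize $\V_L$.

\begin{prop}[\cite{Mak92}] \label{AP}
If $L$ has Craig interpolation, then $\V_L$ has the amalgamation property.
\end{prop}

\begin{prop}[\cite{Whe76}, see also \cite{MetReg23}] \label{MC}
If $\V_L$ has a model completion, then $\V_L$ has the amalgamation property and $L$ is coherent.
\end{prop}

In a Magari algebra $\fA$, we put
\[ t_n := \Box^n 0, \qquad d_n := t_{n+1} \wedge \neg t_n . \]
In the algebra of all subsets of a Kripke frame, $d_n$ is the set of points of \textit{depth} $n$, and $t_n$ is the set of points of depth less than $n$. The least subalgebra of $\fA$ consists of the finite joins of the $d_n$ and their complements. The relation $x \wedge t_n = y \wedge t_n$ is a congruence, and we denote the quotient by $\fA / t_n$. Note that
\begin{equation} \label{eq:level}
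\Diamond x \wedge t_{n+1} = \Diamond (x \wedge t_n) \wedge t_{n+1} .
\end{equation}

For each $n$ and each finite tuple $\vec p$, one can compute a finite set $\Phi_n(\vec p\,)$ of formulas such that every formula in $\vec p$ is equivalent to a member of $\Phi_n(\vec p\,)$ under the hypothesis $\Box^n \bot$. Indeed, take $\Phi_0 = \{\bot\}$, and let $\Phi_{n+1}$ consist of the Boolean normal forms in $\vec p$ and the formulas $\Diamond B$ with $B \in \Phi_n$. In particular, $\fA / t_n$ is finite if $\fA$ is finitely generated.

We call a Magari algebra \textit{rooted of height $h$} if it is finite, $d_h \neq 0$, and $d_h \leq x \vee \Diamond x$ for all $x \neq 0$. These are the algebras of finite frames generated by a point of depth $h$. In such an algebra, $t_{h+1} = 1$ and $d_h$ is an atom. Let $\K_h(L)$ be the class of rooted algebras of height $h$ in $\V_L$. It is closed under subalgebras. We use two simple facts throughout.
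\begin{itemize}
\item[(R1)] A homomorphism from a rooted algebra of height $h$ to an algebra with $d_h \neq 0$ is injective.
\item[(R2)] A finitely generated algebra $\fA \in \V_L$ with $d_h \neq 0$ has a quotient in $\K_h(L)$.
\end{itemize}
The first is immediate from the definition. For the second, take the subframe generated by a point of depth $h$ in the frame of $\fA / t_{h+1}$.

If $L \nvdash \Box^h \bot$, then $d_h \neq 0$ in the Lindenbaum algebra of $L$, by L\"{o}b's rule. Applying (R2) to its least subalgebra, we see that the chain with $h+1$ points validates $L$.

\section{Amalgamation and Shallow Axioms}

For a formula $A(p_1, \ldots, p_k)$, we define
\[ A^{[n]} := A(p_1 \wedge \Box^n \bot, \ldots, p_k \wedge \Box^n \bot) . \]
Formulas of this form are called \textit{shallow}. For example, the formula
\[ \lambda_n := \Box (\Box^{n+1}\bot \wedge \Diamond^n \top \rightarrow p) \vee \Box (\Box^{n+1}\bot \wedge \Diamond^n \top \rightarrow \neg p) , \]
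which says that no point sees two points of depth $n$, is equivalent to the shallow formula $\lambda_n^{[n+1]}$.

In this section we establish the following structure theorem.

\begin{thm} \label{shallow}
If $\V_L$ has the amalgamation property, then $L$ is axiomatized over $\GL$ by shallow formulas.
\end{thm}

\begin{lem}[Gluing] \label{glue}
Let $\V_L$ have the amalgamation property, and let $\fA_1, \fA_2 \in \V_L$ be subalgebras of a Magari algebra $\fB$. Suppose that, for some $e \in \fB$, all elements below $e$ belong to $\fA_1$ and all elements below $\neg e$ belong to $\fA_2$. Then $\fB \in \V_L$.
\end{lem}
\begin{proof}
Let $f_1$ and $f_2$ embed $\fA_1$ and $\fA_2$ into an amalgam $\fD \in \V_L$ over $\fA_1 \cap \fA_2$. For $x \in \fB$, put
\[ f(x) := f_1(x \wedge e) \vee f_2(x \wedge \neg e) . \]
Since $e \in \fA_1 \cap \fA_2$, we have $f_1(e) = f_2(e)$. Hence $f$ is a Boolean embedding. If $x \in \fA_1$, then $x \wedge \neg e \in \fA_1 \cap \fA_2$, and so $f(x) = f_1(x)$. Similarly, $f$ extends $f_2$. Therefore $f(\Diamond x) = \Diamond f(x)$ holds for $x \leq e$ and for $x \leq \neg e$. By additivity of $\Diamond$, it holds for all $x$. Thus $\fB$ embeds into $\fD$.
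\end{proof}

For a finite transitive irreflexive tree $P$, let $W(P)$ be the following frame on the disjoint union of $P$ and $\omega$. The relation on $P$ is kept, every point of $P$ sees every point of $\omega$, and $i \in \omega$ sees exactly the numbers $j < i$. This frame validates $\GL$.

\begin{lem} \label{trees}
If $L$ has infinite depth and $\V_L$ has the amalgamation property, then all frames $W(P)$ validate $L$.
\end{lem}
\begin{proof}
We argue by induction on the size of $P$. If $P$ is a chain, then $W(P)$ is linear and conversely well-founded. A formula refuted at a point of $W(P)$ is then refuted in a finite chain: keep this point and, for each subformula $\Box B$, the last point where $B$ fails, if there is one. All finite chains validate $L$, so $W(P)$ does too.

Otherwise, $P$ has two distinct leaves $u_1$ and $u_2$. Choose non-principal ultrafilters $U_1$ and $U_2$ on $\omega$ containing the set of odd numbers and the set of even numbers, respectively. Let $\fB$ be the algebra of all subsets of $W(P)$, and put
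\[ \fA_i := \{ X \in \fB \colon u_i \in X \Longleftrightarrow X \cap \omega \in U_i \} . \]
This is a Boolean subalgebra. It contains $\Diamond X$ for every $X \in \fB$. Indeed, if $X$ meets $\omega$, then $\Diamond X$ contains $u_i$ and almost all numbers, and otherwise it contains neither $u_i$ nor any number.

The map $X \mapsto X \setminus \{u_i\}$ is a Boolean isomorphism from $\fA_i$ onto the algebra of all subsets of $W(P \setminus \{u_i\})$. It preserves $\Diamond$, because a set $X \in \fA_i$ containing $u_i$ meets $\omega$, and a point seeing $u_i$ sees all of $\omega$. By the induction hypothesis, $\fA_i \in \V_L$.

Let $e$ consist of $u_2$ and the even numbers. All subsets of $e$ belong to $\fA_1$, and all subsets of its complement belong to $\fA_2$. By Lemma \ref{glue}, $\fB \in \V_L$.
\end{proof}

An element $x$ of a Magari algebra $\fB$ is \textit{$n$-flat} if $x \wedge d_i \in \{0, d_i\}$ for all $i < n$. The $n$-flat elements form a subalgebra, namely the preimage of the least subalgebra of $\fB / t_n$. An algebra is \textit{$n$-flat} if all its elements are.

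\begin{lem} \label{flat}
Let $L$ have infinite depth, and let $\V_L$ have the amalgamation property. If $L \vdash A$, then $A$ is valid in all $n$-flat Magari algebras for all sufficiently large $n$.
\end{lem}
\begin{proof}
Let $A$ have $k$ subformulas of the form $\Box B$, and let $n \geq k+2$. Suppose $A(\vec a\,) \neq 1$ in an $n$-flat algebra. Each $a_j \wedge t_n$ is the value of a variable-free formula $C_j$. Hence
\[ \GL \nvdash \boxdot \bigwedge_j \bigl( (p_j \wedge \Box^n \bot) \leftrightarrow C_j \bigr) \rightarrow A . \]
So $A$ fails at the root of a finite tree model in which, for each $i < n$, all points of depth $i$ have the same valuation. These points satisfy the same formulas as the point of depth $i$ in a chain with the corresponding valuation. Since $A$ is valid in finite chains, the root has depth at least $n$.

The set of subformulas $\Box B$ true at depth $i$ can only shrink as $i$ grows. Hence it is the same at depths $i$ and $i+1$ for some $i \leq k$. Let $P$ be the tree of points of depth greater than $i$. Define a valuation on $W(P)$ by keeping the valuation on $P$ and giving $j \in \omega$ the valuation of depth $\min(j,i)$.

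By induction on subformulas of $A$, their truth values on $P$ are unchanged, and their values at $j$ are those at depth $\min(j,i)$. For points of $P$, we use that they saw points of every depth $0, \ldots, i$ in the original model. For $j > i$, the formula $\Box B$ holds at $j$ if and only if it holds at depth $i+1$, and hence if and only if it holds at depth $i$. Thus $W(P)$ refutes $A$, contrary to Lemma \ref{trees}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shallow}]
If $L \vdash \Box^n \bot$, then $L$ is axiomatized by the formulas $A^{[n]}$ with $A \in L$, which include $\Box^n \bot$. So assume that $L$ has infinite depth. Let a Magari algebra $\fB$ validate all shallow theorems of $L$. We show that $\fB \in \V_L$.

Let $\fC_n$ be the subalgebra of $\fB$ generated by the elements below $t_n$. Every tuple from $\fC_n$ has the form $\vec C(\vec b\,)$ with all $b_j \leq t_n$. If $L \vdash A$, then $(A(\vec C\,))^{[n]}$ is a shallow theorem of $L$, and so $A(\vec C(\vec b\,)) = 1$. Hence $\fC_n \in \V_L$. Let $\fD_n$ be the subalgebra of $n$-flat elements of $\fB$. It contains all elements below $\neg t_n$.

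Take a non-principal ultrafilter $U$ on $\omega$. In the ultrapower $\fB^\omega / U$, consider
\[ \fA_1 := \prod_n \fC_n / U, \qquad \fA_2 := \prod_n \fD_n / U, \qquad e := (t_n)_n / U . \]
Clearly, $\fA_1 \in \V_L$. By Lemma \ref{flat}, each theorem of $L$ is valid in almost all $\fD_n$, so $\fA_2 \in \V_L$. The elements below $e$ belong to $\fA_1$, and those below $\neg e$ belong to $\fA_2$. By Lemma \ref{glue}, the ultrapower belongs to $\V_L$, and so does its subalgebra $\fB$.
\end{proof}

\section{Uniform Interpolation and Finite Axiomatizability}

We now come to the main result.

\begin{thm} \label{main}
For a normal extension $L$ of $\GL$, the following are equivalent:
\begin{itemize}
\item[(i)] $L$ has uniform interpolation;
\item[(ii)] $L$ is finitely axiomatizable and has Craig interpolation;
\item[(iii)] $L$ is finitely axiomatizable and $\V_L$ has the amalgamation property;
\item[(iv)] $\V_L$ has a model completion.
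\end{itemize}
Under these conditions, $L$ is axiomatized over $\GL$ by one shallow formula in two variables, has the finite model property, and is decidable.

Moreover, $L$ has uniform Lyndon interpolation if and only if it is finitely axiomatizable and has Lyndon interpolation.
\end{thm}

We call a logic of the form $\GL \oplus A^{[n]}$ a \textit{shallow calculus}. Over a fixed finite set of variables, its axiom has only finitely many non-equivalent instances. This reduces $L$ to $\GL$.

\begin{lem} \label{reduce}
Let $L = \GL \oplus A^{[n]}$. From $A$, $n$ and a finite tuple $\vec p$, one can compute a theorem $G_{\vec p}$ of $L$ in the variables $\vec p$ with the following properties:
\begin{itemize}
\item[(a)] $G_{\vec p}$ begins with $\boxdot$, and every Magari algebra generated by a tuple $\vec a$ with $G_{\vec p}\,(\vec a\,) = 1$ belongs to $\V_L$;
\item[(b)] $L \vdash B(\vec p\,)$ if and only if $\GL \vdash G_{\vec p} \rightarrow B$;
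\item[(c)] if $L \nvdash B(\vec p\,)$, then $d_h \leq \neg B(\vec a\,)$ for some $h$ and some tuple $\vec a$ in an algebra from $\K_h(L)$.
\end{itemize}
In particular, $L$ is decidable and has the finite model property.
\end{lem}
\begin{proof}
Put $G_{\vec p} := \boxdot \bigwedge A^{[n]}(B_1, \ldots, B_k)$, where the $B_j$ range over $\Phi_n(\vec p\,)$. In an algebra generated by $\vec a$, every element below $t_n$ has the form $B(\vec a\,) \wedge t_n$ with $B \in \Phi_n(\vec p\,)$. This gives (a).

If $\GL \vdash G_{\vec p} \rightarrow B$, then $L \vdash B$. Otherwise, $G_{\vec p} \wedge \neg B$ holds at the root of a finite tree model, and $G_{\vec p}$ holds everywhere in it. Let $h$ be the depth of the root. By (a), the algebra generated by the values of $\vec p$ belongs to $\K_h(L)$. This gives (b) and (c).
\end{proof}

\begin{lem} \label{transfer}
For a shallow calculus $L$, the following are equivalent:
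\begin{itemize}
\item[(a)] $\V_L$ has the amalgamation property;
\item[(b)] every class $\K_h(L)$ has the amalgamation property;
\item[(c)] $L$ has Craig interpolation;
\item[(d)] $L$ has uniform interpolation.
\end{itemize}
If $L$ has Lyndon interpolation, then it has uniform Lyndon interpolation.
\end{lem}
\begin{proof}
(a) $\Rightarrow$ (b). Take an amalgam in $\V_L$, pass to the subalgebra generated by the two images, and apply (R2) and (R1).

(b) $\Rightarrow$ (c). Let $L \vdash A(\vec p, \vec q\,) \rightarrow B(\vec q, \vec r\,)$, where $\vec q$ lists the common variables. We claim that
\begin{equation} \label{eq:split}
\GL \vdash (G_{\vec p\, \vec q} \wedge A) \rightarrow (G_{\vec q\, \vec r} \rightarrow B) .
\end{equation}
If not, this formula fails at the root, of depth $h$, of a finite tree model. By Lemma \ref{reduce}(a), the algebras generated by the values of $\vec p, \vec q$ and of $\vec q, \vec r$ belong to $\K_h(L)$. Amalgamate them in $\K_h(L)$ over the algebra generated by the values of $\vec q$. In the amalgam, $d_h$ lies below the value of $A \wedge \neg B$, a contradiction. Now any Craig interpolant for \eqref{eq:split} in $\GL$ is an interpolant of $A \rightarrow B$ in $L$.

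Next, suppose that $L$ has Lyndon interpolation. Given $A(\vec p\,)$ and $\Lambda$, let $C$ be a uniform interpolant of $G_{\vec p} \wedge A$ in $\GL$ with respect to $w(A) \cap \Lambda$. Then $L \vdash A \rightarrow C$. Suppose $L \vdash A \rightarrow B$ and $w(A) \cap w(B) \subseteq \Lambda$. A Lyndon interpolant $D$ of $A \rightarrow B$ satisfies $w(D) \subseteq w(A) \cap \Lambda$, and $\GL \vdash G_{\vec p} \wedge A \rightarrow D$ by Lemma \ref{reduce}(b). Hence $\GL \vdash C \rightarrow D$ and $L \vdash C \rightarrow B$. So $L$ has uniform Lyndon interpolation.

The same argument with variables in place of literals gives (c) $\Rightarrow$ (d). Finally, (d) $\Rightarrow$ (a) follows from Proposition \ref{AP}.
\end{proof}

Thus Craig interpolants in $L$ are obtained by applying the procedure of \cite{Sha14} to a circular proof of \eqref{eq:split}.

To derive finite axiomatizability from uniform interpolation, we need the uniform interpolant of just one formula, namely $\boxdot S$ for
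\[ S(p,q,r,s) := (\Diamond (q \wedge p) \leftrightarrow r) \wedge (\Diamond (q \wedge \neg p) \leftrightarrow s) . \]
This formula describes the inverse of the familiar reduction that identifies two points with the same successors.

More precisely, let $a'$ and $a''$ be distinct atoms of a finite Magari algebra $\fB$ that are not separated by any element $\Diamond y$. The elements that do not separate them form a subalgebra $\fA$, which contains the atom $a := a' \vee a''$ and the elements $u := \Diamond a'$ and $v := \Diamond a''$. We say that $\fB$ is the \textit{splitting of $\fA$ at $(a,u,v)$}. If $S(x,a,u,v) = 1$ in an extension $\fD$ of $\fA$, then
\begin{equation} \label{eq:map}
a' \mapsto a \wedge x, \qquad a'' \mapsto a \wedge \neg x
\end{equation}
extends the inclusion of $\fA$ to a homomorphism $\fB \rightarrow \fD$. Indeed, it defines a Boolean homomorphism that preserves $\Diamond$ on atoms.

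\begin{lem} \label{finite}
If $L$ is coherent and $\V_L$ has the amalgamation property, then $L$ is axiomatized over $\GL$ by one shallow formula in two variables.
\end{lem}
\begin{proof}
By coherence, there is $\Psi(q,r,s)$ such that $\boxdot \Psi$ and $\boxdot S$ imply the same formulas $B(q,r,s)$ in $L$.

We first show that if $\fA \in \V_L$ and $\Psi(a,u,v) = 1$ in $\fA$, then the equation $S(x,a,u,v) = 1$ has a solution in an extension of $\fA$ from $\V_L$. Let $\fA_0$ be generated by $a,u,v$. Let $\fE$ be presented in $\V_L$ by the generators $p,q,r,s$, the relation $S = 1$, and all relations $C(q,r,s) = 1$ that hold for $a,u,v$. If $B(q,r,s) = 1$ in $\fE$, then $L \vdash \boxdot S \rightarrow (\boxdot C \rightarrow B)$ for one such $C$. Hence $L \vdash \boxdot \Psi \rightarrow (\boxdot C \rightarrow B)$ and $B(a,u,v) = 1$. So the natural map $\fA_0 \rightarrow \fE$ is an embedding, and an amalgam of $\fA$ and $\fE$ over $\fA_0$ is as required.

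Since $L \vdash \boxdot S \rightarrow \Psi$, the logic $L$ proves
\[ \Theta(p,q) := \Psi (q, \Diamond(q \wedge p), \Diamond (q \wedge \neg p)) . \]
If $L$ has infinite depth, use Lemma \ref{flat} to choose $n$ such that $\Theta$ is valid in all $n$-flat algebras, and put $L' := \GL \oplus \Theta^{[n]}$. Otherwise, take the least $n$ with $L \vdash \Box^n \bot$, and put $L' := \GL \oplus (\Theta \wedge \Box^n \bot)^{[n]}$. In both cases, $L' \subseteq L$. By Lemma \ref{reduce}(c), it remains to show that every $\fB \in \K_h(L')$ belongs to $\V_L$. We use induction on the size of $\fB$.

If the frame of $\fB$ has one point of each depth $0, \ldots, h$, then it is a chain. By the choice of $L'$, we have $L \nvdash \Box^h \bot$, and so $\fB \in \V_L$.

Otherwise, let $m$ be the least depth at which there are two points $a'$ and $a''$. They have the same successors. So $\fB$ is the splitting of a proper subalgebra $\fA$ at $(a,u,v)$ as above, and $\fA \in \V_L$ by the induction hypothesis. We have
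\[ \Psi(a,u,v) = \Theta(a',a) = 1 . \]
For $m < n$, this holds because $a \leq t_n$ and $\fB$ validates $\Theta^{[n]}$. For $m \geq n$, it holds because $L$ then has infinite depth and $\fB$ is $n$-flat. Hence $S(x,a,u,v) = 1$ is solvable in an extension $\fD \in \V_L$ of $\fA$. By \eqref{eq:map} and (R1), $\fB$ embeds into $\fD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(ii) $\Rightarrow$ (iii) follows from Proposition \ref{AP}.

(iii) $\Rightarrow$ (i). By Theorem \ref{shallow}, the axiom of $L$ is derivable from finitely many shallow theorems of $L$. Since $A^{[m]}$ is equivalent to $(A^{[m]})^{[n]}$ for $n \geq m$, their conjunction is equivalent to a single shallow formula. So $L$ is a shallow calculus, and Lemma \ref{transfer} applies.

(i) $\Rightarrow$ (iv). This is the argument of \cite{GhiZaw97}, which we recall. Every finite system of equations and negated equations in $y, \vec x$ can be written as
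\[ A = 1, \quad B_1 \neq 0, \quad \ldots, \quad B_k \neq 0 . \]
Let $E$ and $E_i$ be uniform interpolants of $\boxdot A$ and $\boxdot A \wedge B_i$ with respect to $\vec x$. We claim that, for $\vec a$ in $\fA \in \V_L$, the system has a solution $y$ in an extension of $\fA$ from $\V_L$ if and only if $E(\vec a\,) = 1$ and all $E_i(\vec a\,) \neq 0$.

Necessity is clear. For sufficiency, adjoin $y$ to $\fA$ in $\V_L$ subject to $A(y, \vec a\,) = 1$. If an element $D$ of $\fA$ becomes $1$, then $L \vdash \boxdot A \rightarrow (\boxdot C \rightarrow D)$ for some relation $C = 1$ of $\fA$. Hence $L \vdash E \rightarrow (\boxdot C \rightarrow D)$, and $D = 1$ already in $\fA$. If $B_i$ becomes $0$, then similarly $L \vdash E_i \rightarrow \neg \boxdot C$, and so $E_i(\vec a\,) = 0$. This proves the claim.

Add to the axioms of $\V_L$ the sentences saying that each system has a solution exactly when its condition holds. The resulting theory has quantifier elimination and holds in all existentially closed members of $\V_L$. Every member of $\V_L$ embeds into one of these, so the theory is a model completion.

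(iv) $\Rightarrow$ (ii). By Proposition \ref{MC} and Lemma \ref{finite}, $L$ is a shallow calculus with an axiom in two variables. By Lemma \ref{transfer}, it has Craig interpolation. By Lemma \ref{reduce}, it is decidable and has the finite model property.

Finally, uniform Lyndon interpolation implies both Lyndon interpolation and (i), hence also finite axiomatizability. Conversely, a finitely axiomatizable logic with Lyndon interpolation satisfies (ii). So it is a shallow calculus, and the last statement of Lemma \ref{transfer} applies.
\end{proof}

\begin{cor}
Only countably many normal extensions of $\GL$ have uniform interpolation. A normal extension of $\GL$ with both uniform and Lyndon interpolation has uniform Lyndon interpolation.
\end{cor}

We give two examples. First, each logic $\GL \oplus \lambda_n$ has uniform interpolation. Rooted algebras can be amalgamated by taking the fibre product of their frames, and if both frames have at most one point of depth $n$, then so does the product. Hence Lemma \ref{transfer} applies. So Theorem \ref{main} covers infinitely many logics of infinite depth.

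Second, uniform interpolation does not imply Lyndon interpolation. Let $L$ be the logic of the transitive tree in which the root $o$ has children $x$ and $b$, and $x$ has one child $a$. Being tabular, $L$ is finitely axiomatizable, and it is a shallow calculus because $L \vdash \Box^3 \bot$. By J\'{o}nsson's lemma, its rooted frames are this tree and the chains with at most three points. Thus the classes $\K_h(L)$ have the amalgamation property, and $L$ has uniform interpolation. Further, $L$ proves
\[ \Diamond (\Box \bot \wedge p \wedge q) \wedge \Box\Box \neg q \rightarrow \neg \bigl( \Diamond (\Box \bot \wedge \neg p \wedge r) \wedge \Box\Box \neg r \bigr) . \]
The premise holds at $o$ when $p$ and $q$ are true only at $b$. The conclusion fails at $o$ when $p$ is true only at $a$ and $r$ only at $b$. But
\[ \{ (o,o), (x,x), (a,a), (a,b), (b,a) \} \]
is a bisimulation of the frame with itself that carries the truth of $p$ from the first model to the second. Hence no interpolant $C$ satisfies $w(C) \subseteq \{p\}$.

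\section{An Effective Classification}

There is no algorithm that decides, given $A$, whether $\GL \oplus A$ has Craig interpolation \cite{Cha90}. By Theorem \ref{main}, however, all such logics are shallow calculi. For shallow axioms, the problem turns out to be decidable.

\begin{thm} \label{decide}
It is decidable, given $A$ and $n$, whether $\GL \oplus A^{[n]}$ has Craig interpolation. Consequently, the set of formulas $B$ such that $\GL \oplus B$ has Craig interpolation is recursively enumerable. Moreover, an algorithm lists without repetition all normal extensions of $\GL$ with uniform interpolation or, equivalently, all varieties of Magari algebras with a model completion.
\end{thm}

Fix $L = \GL \oplus A^{[n]}$, where $A$ has at most $k \geq 1$ variables, and write $\K_h$ for $\K_h(L)$. For a formula $B(\vec p, \vec q\,)$, let $E_{\vec q}\,(B)$ be a uniform interpolant of $G_{\vec p\, \vec q} \wedge \boxdot B$ in $\GL$ with respect to $\vec q$. It is computable. By Lemma \ref{reduce}(b), it is the strongest consequence of $\boxdot B$ in $L$ among the formulas in $\vec q$.

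\begin{lem} \label{solve}
Let $\fA \in \K_h$ be generated by $\vec a$, and let $d_h \leq E_{\vec q}\,(B)(\vec a\,)$. Then the equation $B(\vec x, \vec a\,) = 1$ has a solution in an extension of $\fA$ from $\K_h$.
\end{lem}
\begin{proof}
Let $C$ be the conjunction of those members of $\Phi_{h+1}(\vec q\,)$ that take the value $1$ at $\vec a$. Put $H := \Box^{h+1} \bot \wedge \neg \Box^h \bot \wedge \boxdot C$. The algebra $\fA$ refutes $E_{\vec q}\,(B) \rightarrow \neg H$, so $L \nvdash \boxdot B \rightarrow \neg H$. By Lemma \ref{reduce}(c), the formula $\boxdot B \wedge H$ holds at the root of a rooted algebra $\fD \in \V_L$ for some values $\vec x, \vec b$. Then $\fD$ has height $h$, and $B(\vec x, \vec b\,) = C(\vec b\,) = 1$. So $\vec b$ satisfies every equation satisfied by $\vec a$, and $\vec a \mapsto \vec b$ defines a homomorphism $\fA \rightarrow \fD$. It is injective by (R1).
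\end{proof}

Let $\vec z$ be a tuple of $k$ new variables. Put
\begin{gather*}
\Psi := E_{q,r,s}(S), \qquad \Psi_1 := E_{q,r,s,\vec z}\,(S), \\
\Psi_2 := E_{q,r,s,r',s'} \bigl( S(p,q,r,s) \wedge S(p',q,r',s') \bigr) .
\end{gather*}
We will show that $L$ has Craig interpolation if and only if
\begin{gather}
L \vdash \Psi \rightarrow \Psi_1 , \label{eq:T1} \\
L \vdash \Psi(q,r,s) \wedge \Psi(q,r',s') \rightarrow \Psi_2 . \label{eq:T2}
\end{gather}

\begin{lem} \label{atom}
Assume \eqref{eq:T1}. Let $a$ be an atom of $\fC \in \K_h$, let $u, v \in \fC$ be non-zero, and let $d_h \leq \Psi(a,u,v)$. Then $S(x,a,u,v) = 1$ has a solution in an extension of $\fC$ from $\K_h$.
\end{lem}
\begin{proof}
Since $L \vdash \Psi \rightarrow \boxdot (\Diamond q \leftrightarrow r \vee s)$, we have $\Diamond a = u \vee v$. Split $a$ into two new atoms $a'$ and $a''$, and put $\Diamond a' := u$ and $\Diamond a'' := v$. This defines a finite modal algebra $\fB$ extending $\fC$, in which $a'$ is a solution.

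Let $b_1, \ldots, b_k \in \fB$, and let $\fC_0$ be the subalgebra of $\fC$ generated by $a$, $u$, $v$ and the elements $b_i \wedge \neg a$. By \eqref{eq:T1} and Lemma \ref{solve}, the equation has a solution $x$ in an extension $\fD \in \K_h$ of $\fC_0$. The Boolean subalgebra of $\fB$ generated by $\fC_0$ and $a'$ is closed under $\Diamond$ and contains the $b_i$. The map \eqref{eq:map} embeds it into $\fD$, because $a \wedge x$ and $a \wedge \neg x$ are non-zero. Thus all $k$-generated subalgebras of $\fB$ belong to $\V_L$. So $\fB$ validates L\"{o}b's axiom and $A^{[n]}$. As $u, v \neq 0$, it is rooted of height $h$.
\end{proof}

\begin{lem} \label{amalg}
If \eqref{eq:T1} and \eqref{eq:T2} hold, then every class $\K_h$ has the amalgamation property.
\end{lem}
\begin{proof}
All algebras in this proof belong to $\K_h$, and every amalgam is taken to be generated by the two images.

Call an extension $\fB$ of $\fA$ \textit{$m$-deep} if all elements of $\fB$ below $t_m$ belong to $\fA$. By passing to $\fB / t_m$, we see that this holds exactly when $\fB$ is generated over $\fA$ by elements below $\neg t_m$. In this case, $\Diamond y \wedge t_{m+1} \in \fA$ for all $y \in \fB$, by \eqref{eq:level}. Therefore:
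\begin{itemize}
\item[$(*)$] if $\fB$ is generated over $\fA$ by a set $X$ of elements below $\neg t_m$, then every element of $\fB$ below $t_{m+1}$ is a Boolean combination of elements of $\fA \cup X$.
\end{itemize}

We prove by downward induction on $m \leq h$ that an $m$-deep extension $\fB$ of $\fA$ can be amalgamated with any extension $\fC$ of $\fA$. For $m = 0$, this is the lemma. For $m = h$, we have $\fB = \fA$. Let $m < h$, and assume the statement for $m+1$. We treat four cases in turn.

\textit{Case 1: each atom of $\fA$ below $d_m$ remains an atom in $\fB$ or in $\fC$.} We use a subsidiary induction on the number of atoms of $\fB$ below $d_m$. If all of them belong to $\fA$, then $\fB$ is $(m+1)$-deep and we are done. Otherwise, some atom $a_0 \leq d_m$ of $\fA$ contains two atoms $a'$ and $a''$ of $\fB$. By assumption, $a_0$ is an atom of $\fC$. No element $\Diamond y$ separates $a'$ and $a''$. So $\fB$ is the splitting of a subalgebra $\fB' \supseteq \fA$ at $(a,u,v)$, where $a = a' \vee a''$. Here $\Psi(a,u,v) = 1$, and $u,v \neq 0$ because $m < h$.

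By the subsidiary hypothesis, $\fB'$ and $\fC$ have an amalgam $\fC'$. No element of $\fB'$ or $\fC$ cuts $a$ into two non-zero parts. By $(*)$, $a$ is an atom of $\fC'$. By Lemma \ref{atom}, the equation $S(x,a,u,v) = 1$ is solvable in an extension of $\fC'$. By \eqref{eq:map} and (R1), this extension gives an amalgam of $\fB$ and $\fC$.

\textit{Case 2: $\fB$ and $\fC$ are generated over $\fA$ by single elements $x \leq d_m$ and $y \leq d_m$.} Let $a_1, \ldots, a_l$ be the atoms of $\fA$ below $d_m$. Put
\begin{align*}
u_i &:= \Diamond (a_i \wedge x), & v_i &:= \Diamond (a_i \wedge \neg x) && \text{in $\fB$,} \\
u'_i &:= \Diamond (a_i \wedge y), & v'_i &:= \Diamond (a_i \wedge \neg y) && \text{in $\fC$.}
\end{align*}
Let $\fB_0$ be generated over $\fA$ by the $u_i, v_i$, and $\fC_0$ by the $u'_i, v'_i$. All these elements lie below $\neg t_{m+1}$. So both extensions are $(m+1)$-deep, and they have an amalgam $\fD_0$ in which the $a_i$ are atoms. The Boolean algebra generated by $\fB_0$ and $x$ is closed under $\Diamond$, and hence equals $\fB$. The same applies to $\fC_0$, $y$ and $\fC$.

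Let $\fE_i$ be the subalgebra of $\fD_0$ generated by $a_i, u_i, v_i, u'_i, v'_i$. We have $\Psi(a_i,u_i,v_i) = \Psi(a_i,u'_i,v'_i) = 1$. By \eqref{eq:T2} and Lemma \ref{solve}, some extension $\fE'_i$ of $\fE_i$ contains elements $x_i$ and $y_i$ with
\[ S(x_i,a_i,u_i,v_i) = S(y_i,a_i,u'_i,v'_i) = 1 . \]
We may assume that $x_i, y_i \leq a_i$ and that they generate $\fE'_i$ over $\fE_i$.

For $i = 1, \ldots, l$, let $\fD_i$ be an amalgam of $\fE'_i$ and $\fD_{i-1}$ over $\fE_i$. It exists by Case 1. Indeed, by $(*)$, all atoms of $\fE_i$ below $d_m$ other than $a_i$ remain atoms in $\fE'_i$, while $a_i$ remains an atom in $\fD_{i-1}$.

Now send $a_i \wedge x$ to $x_i$ and $a_i \wedge \neg x$ to $a_i \wedge \neg x_i$. If $a_i \wedge x = 0$, then $\Diamond x_i = u_i = 0$, and so $x_i = 0$ because $\fD_l$ is rooted and $m < h$. The same holds for the other part of $a_i$. Hence this assignment extends the inclusion of $\fB_0$ to a Boolean homomorphism $\fB \rightarrow \fD_l$. It preserves $\Diamond$ on atoms, and so is an embedding by (R1). The $y_i$ give an embedding of $\fC$ in the same way, and the two embeddings agree on $\fA$.

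\textit{Case 3: $\fC$ is also $m$-deep.} Let $x_1, x_2, \ldots$ and $y_1, y_2, \ldots$ be finite lists generating $\fB$ and $\fC$ over $\fA$, where each generator lies below $d_m$ or below $\neg t_{m+1}$. We construct algebras $\fD_{i,j}$ generated over $\fA$ by $x_1, \ldots, x_i, y_1, \ldots, y_j$. The algebras $\fD_{i,0}$ and $\fD_{0,j}$ are subalgebras of $\fB$ and $\fC$. Let $\fD_{i+1,j+1}$ be an amalgam of $\fD_{i+1,j}$ and $\fD_{i,j+1}$ over $\fD_{i,j}$. It exists by Case 2 or by the statement for $m+1$. The last algebra constructed is an amalgam of $\fB$ and $\fC$.

\textit{Case 4: $\fC$ is arbitrary.} The set $\fC_0 := \{ x \in \fC \colon x \wedge t_m \in \fA \}$ is a subalgebra of $\fC$. It is an $m$-deep extension of $\fA$ and contains all elements of $\fC$ below $d_m$. By Case 3, $\fB$ and $\fC_0$ have an amalgam $\fD$, which is an $m$-deep extension of $\fC_0$. By Case 1, $\fD$ and $\fC$ have an amalgam over $\fC_0$, as required.
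\end{proof}

\begin{proof}[Proof of Theorem \ref{decide}]
If \eqref{eq:T1} and \eqref{eq:T2} hold, then $L$ has Craig interpolation by Lemmas \ref{amalg} and \ref{transfer}.

Conversely, let $L$ have Craig interpolation. Then $\Psi$ implies in $L$ every consequence of $\boxdot S$ that does not contain $p$. This gives \eqref{eq:T1}. Applying the same observation twice to
\[ L \vdash \boxdot S(p,q,r,s) \wedge \boxdot S(p',q,r',s') \rightarrow \Psi_2 , \]
first for $p$ and then for $p'$, we obtain \eqref{eq:T2}. Both conditions are decidable, uniformly in $A$ and $n$, by Proposition \ref{GL} and Lemma \ref{reduce}.

By Theorem \ref{main}, $\GL \oplus B$ has Craig interpolation if and only if it equals a shallow calculus that passes this test. Equality of two finitely axiomatized logics is witnessed by two derivations, so this condition is recursively enumerable. Finally, the logics with uniform interpolation are exactly the shallow calculi that pass the test. Repetitions can be removed from their list, since equality of shallow calculi is decidable by Lemma \ref{reduce}.
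\end{proof}

\end{document}
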